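\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}{\underline c}
\newcommand{\cu}{\overline c}

\begin{document}
\title{The Optimal Queue Length in Large Input-Queued Switches\\ and Rank-based Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $n\times n$ input-queued switch in which every port has load $1-\ep$, and let $V$ be the sum of the variances of the arrivals in one slot. As $\ep\to0$, the mean total queue length multiplied by $\ep$ is at least $V/2$ under every policy, and it tends to $(1-\frac1{2n})V$ under MaxWeight. We close this gap of a factor two for large switches. For Poisson arrivals with any positive doubly stochastic rate matrix $\nu$, where $V=n$, the optimal constant is
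\[
\frac n2+\frac1{2\sqrt\pi}\Big(n-\sum_{i,j}\kappa(\nu_{ij})\Big)^{1/2}+o(\sqrt n),
\]
uniformly in $\nu$. Here $\kappa$ is a universal function with $0\le\kappa(\rho)\le\rho^2$. For uniform Poisson or Bernoulli traffic the constant is $n/2+\sqrt{n/(4\pi)}+o(\sqrt n)$. The upper bound comes from treating idle slots as a marginal stream of jobs and routing it to the shortest input and the shortest output, so that the port workloads form two coupled Atlas models. The lower bound holds for all policies. For arbitrary arrival variances we find the optimal constant up to a factor $1+O(n^{-1/4})$. It is $(1+o(1))V/2$ whenever no port carries a fixed fraction of the total variance. In that case MaxWeight holds asymptotically twice as many packets as necessary.
\end{abstract}

\section{Introduction}

Consider a switch with $n$ inputs and $n$ outputs, all close to saturation. Packets going from input $i$ to output $j$ arrive at rate $(1-\ep)\nu_{ij}$, where $\nu$ is a doubly stochastic matrix with positive entries, and they wait in queue $(i,j)$. In each time slot a scheduler matches inputs to outputs and removes one packet from each matched queue. Write $\sigma_{ij}^2$ for the limiting variance of the number of arrivals to queue $(i,j)$ in a slot, and $V=\sum_{i,j}\sigma_{ij}^2$. Under a good policy the mean total queue length is of order $1/\ep$. We call the coefficient of $1/\ep$ the \emph{heavy traffic constant} of the policy. By Little's law it also determines the mean delay.

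How small the queues of a switch can be kept is a long-standing question \cite{STZ}. Each input sends at most one packet per slot, so comparison with $n$ single-server queues shows that the constant is at least $V/2$. This is the \emph{universal lower bound}. Maguluri and Srikant \cite{MS} proved, for bounded arrivals, that the MaxWeight policy has constant $(1-\frac1{2n})V$. For Poisson arrivals, the policy of Shah, Walton and Zhong \cite{SWZ} has constant at most $n=V$. Several simpler algorithms share the constant of MaxWeight \cite{JM}. These results leave the optimal constant undetermined by a factor that tends to two. Lu et al.\ \cite{Lu} solved the symmetric $2\times2$ switch. Their computations suggest that there neither MaxWeight nor the lower bound gives the optimum, and they record that delay-optimal scheduling is open in general. A separate line of work (see \cite{STZ,AW}) concerns the order of magnitude of the queue length when $n$ and $\ep$ vary together.

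The goal of this work is to find the optimal constant for large $n$. The difficulty is that ports cannot idle one at a time. When an input has nothing to send, some output loses the slot as well, even if it has work waiting. The scheduler can, however, influence which output this is. A lost slot has the same effect on a port as an extra job, and only a fraction $\ep$ of all slots are lost. We therefore face a load balancing problem in which a vanishing fraction of the jobs can be routed.

This is the setting of Banerjee, Budhiraja and Estevez \cite{BBE}. For parallel queues in heavy traffic, they showed that sending such a marginal stream to the shortest queue already balances the system well. Their \emph{marginal join-the-shortest-queue} (MJSQ) policy leads to a version of the Atlas model \cite{BFK,PP}. The gaps between ranked queues solve a Skorokhod problem in the orthant and have a product-form stationary law. We apply MJSQ to idle slots, simultaneously on both sides of the switch. Idle slots are created at an almost constant rate, and each is assigned to the shortest input and the shortest output.

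We now describe the results. Theorem \ref{main} treats switches whose ports all have the same arrival variance. This covers Poisson arrivals with any $\nu$, as well as uniform traffic. It gives the optimal constant with an error $o(\sqrt n)$. The leading term is the universal lower bound, and the second term is the unavoidable price of the matching constraint. Theorem \ref{general} gives the leading term for arbitrary variances. Corollary \ref{cor} concludes that the factor two in \cite{MS} is a real loss of MaxWeight.

The Atlas model also gives a heuristic for the second term. Under MJSQ the excesses of the inputs over the shortest input are $n-1$ independent exponential variables, of mean one in suitable units. Let $G$ be their sum and let $G'$ be the same sum for the outputs. The total queue length is at least $G\vee G'$, and small changes in the idling rate keep it close to this level. If $G$ and $G'$ are independent, then $\E(G\vee G')\approx n+\sqrt{n/\pi}$. The proof rests on an identity, valid for every control, which isolates a fluctuation between the two sides of the switch that no policy can remove.

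Several ingredients come from earlier work. Brownian control problems and their implementation by periodic review are due to Harrison \cite{Har}. The Brownian model of the switch under MaxWeight was derived by Kang and Williams \cite{KW}, using the state space collapse of Shah and Wischik \cite{SW}. Dembo and Tsai \cite{DT} showed that the lowest particle of the infinite Atlas model has fluctuations of order $t^{1/4}$, governed by the reflected heat kernel at the origin. Our test function and our estimate for the shortest port are modeled on that picture.

Throughout, $\ep\to0$ before $n\to\infty$. We do not study joint limits, and our policies are not designed to be computationally cheap.

\subsection{Setting and Notation}
We call inputs \emph{rows} and outputs \emph{columns}. A prime marks the column analogue of a row quantity, and partial derivatives are written as subscripts. For a nonnegative matrix $q$, $|q|$ is the sum of its entries. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $x^-=(-x)^+$. Convolution in time is denoted by $*$. The letters $c,C$ denote positive absolute constants that may change from line to line. Any dependence on a parameter is shown by a subscript.

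\section{Model description}

Fix $n\ge2$ and a doubly stochastic matrix $\nu$ with positive entries. For each $\ep\in(0,1)$, the numbers of arrivals $a_{ij}(l)$ in slots $l=0,1,\dots$ are independent nonnegative integers whose laws do not depend on $l$. We assume that
\[
\E a_{ij}(l)=(1-\ep)\nu_{ij},\qquad \lim_{\ep\to0}\operatorname{Var}a_{ij}(l)=\sigma_{ij}^2>0,\qquad \sup_\ep\E a_{ij}(l)^4<\infty .
\]
The queues start empty and evolve by
\[
q_{ij}(l+1)=[q_{ij}(l)+a_{ij}(l)-s_{ij}(l)]^+ .
\]
Here $s(l)$ is a matching, that is, a $0$--$1$ matrix with row and column sums at most one. A \emph{policy} chooses $s(l)$ from the arrivals in slots up to $l$ and from independent randomness. Put
\[
J^\ep=\inf_{\text{policies}}\ \limsup_{N\to\infty}\frac1N\sum_{l<N}\E|q(l)|,\qquad
\cl=\liminf_{\ep\to0}\ep J^\ep,\qquad \cu=\limsup_{\ep\to0}\ep J^\ep .
\]
The \emph{port variances} are $v_i=\sum_j\sigma_{ij}^2$ and $v'_j=\sum_i\sigma_{ij}^2$. The largest of them is $v_*$.

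We next describe the Brownian model. Let $B_{ij}$ be independent two-sided standard Brownian motions, and set
\[
\xi_{ij}(t)=\sigma_{ij}B_{ij}(t)-\nu_{ij}t,\qquad X_i=\sum_j\xi_{ij},\qquad X'_j=\sum_i\xi_{ij}.
\]
A \emph{stationary control} is a continuous $\R_+^n\times\R_+^n$-valued process $(R(t),R'(t))_{t\in\R}$ with the following properties.
\begin{itemize}
\item[(i)] $\sum_iR_i=\sum_jR'_j$. We denote this sum by $S$.
\item[(ii)] The idleness processes $U_i=R_i-X_i$ and $U'_j=R'_j-X'_j$ are nondecreasing.
\item[(iii)] $(R,R')$ and the increments of $\xi$ are jointly stationary, and $\E S(0)^2<\infty$.
\item[(iv)] $(R,R')$ and the increments of $\xi$ are adapted to a filtration $(\cF_t)$, and the increments of $\xi$ after $t$ are independent of $\cF_t$. For $t\ge0$, $\cF_t$ is generated by $\cF_0$ and $\xi|_{[0,t]}$.
\end{itemize}
The workload that row $i$ would have as an isolated server is
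\[
W_i(t)=\sup_{s\le t}\,[X_i(t)-X_i(s)].
\]
The $W_i$ are independent stationary reflected Brownian motions, and $W_i(t)$ is exponential with mean $v_i/2$. Every stationary control has $R_i\ge W_i$. The same statements hold for the columns.

In the switch itself, let $w_i(0)=0$ and $w_i(l+1)=[w_i(l)+\sum_ja_{ij}(l)-1]^+$. By induction, $\sum_jq_{ij}(l)\ge w_i(l)$ under every policy. We use the following classical facts about these single-server queues. The process $(w,w')$ converges to a stationary version as $l\to\infty$. In that version the positive part in the recursion is active in a fraction $\ep$ of the slots. As $\ep\to0$, $\ep\E w_i\to v_i/2$ and $\ep(w,w')(\lfloor\cdot/\ep^2\rfloor)\Rightarrow(W,W')$.

\section{Main Results}

Let $B$ be a two-sided standard Brownian motion, and let $W$ be the stationary reflection of $\sqrt2B(t)-t$, defined as above. For $x\ge0$ and $t>0$ put
\begin{equation}\label{Xi}
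p(x,t)=\int_x^\infty\frac{y}{\sqrt{4\pi t^3}}\,e^{-(y-t)^2/4t}\,dy,\qquad
\Xi(B)=\sqrt2\int_{-\infty}^0\big[1-p(W(s),-s)\big]\,dB(s).
\end{equation}
For $\rho\in[0,1]$ define
\[
\kappa(\rho)=\E[\Xi(B)\,\Xi(\tilde B)],
\]
where $(B,\tilde B)$ is a planar Brownian motion with standard components and correlation $\rho$. Lemma \ref{kernel} shows that $\kappa$ is well defined, that $\kappa(1)=1$, and that $0\le\kappa(\rho)\le\rho^2$.

\subsection{The optimal heavy traffic constant}

\begin{theorem}\label{main}
Suppose that all $2n$ port variances equal $v$. Let $\gamma_{ij}=\sigma_{ij}^2/v$ and $n_\gamma=n-\sum_{i,j}\kappa(\gamma_{ij})$. Then both $\cl$ and $\cu$ are equal to
\[
\frac v2\Big(n+\sqrt{n_\gamma/\pi}+o(\sqrt n)\Big)\qquad\text{as }n\to\infty .
\]
The error term is uniform over $\nu$ and over the arrival laws.
\end{theorem}

The matrix $\gamma$ is doubly stochastic, so $0\le n-\sum\gamma_{ij}^2\le n_\gamma\le n$. In particular $n_\gamma\sim n$ whenever $\max\gamma_{ij}\to0$. For Poisson arrivals, $v=1$ and $\gamma=\nu$.

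For unequal port variances we determine the leading term. Put
\[
\Lambda=\E\max\Big\{\sum_iW_i(0),\ \sum_jW'_j(0)\Big\}.
\]

\begin{theorem}\label{general}
There are absolute constants $n_0$ and $C$ such that, for $n\ge n_0$ and arbitrary $\nu$ and $\sigma$,
\[
\Lambda\le\cl\le\cu\le(1+Cn^{-1/4})\Lambda,\qquad \frac V2\le\Lambda\le\frac V2+\frac12\sqrt{v_*V}.
\]
\end{theorem}

\subsection{Performance of MaxWeight}

For uniformly bounded arrivals, the stationary mean of $\ep|q|$ under MaxWeight tends to $(1-\frac1{2n})V$ \cite{MS}. Since $V\le nv_*$, Theorem \ref{general} has the following consequence.

\begin{corollary}\label{cor}
Along any sequence of switches with $v_*/V\to0$, both $\cl$ and $\cu$ equal $(1+o(1))V/2$. For bounded arrivals, the ratio of the MaxWeight constant to the optimal constant therefore tends to $2$.
\end{corollary}

For Bernoulli arrivals we have $v_*\le1$ and $V=n-\sum\nu_{ij}^2$, so the corollary applies as soon as $V\to\infty$. The table compares the constants for uniform Bernoulli traffic, where $v=1-1/n$ and $n-1\le n_\gamma\le n$.

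\begin{center}
\begin{tabular}{|l|c|}\hline
 & Heavy traffic constant\\ \hline
Universal lower bound \cite{MS} & $(n-1)/2$\\ \hline
Optimum (Theorem \ref{main}) & $n/2+\sqrt{n/(4\pi)}+o(\sqrt n)$\\ \hline
MaxWeight \cite{MS} & $n-3/2+1/(2n)$\\ \hline
\end{tabular}
\end{center}

\subsection{Organization}
Section \ref{secimpl} converts stationary controls into policies. Section \ref{seclow} proves the lower bound in Theorem \ref{main}. Section \ref{secup} analyzes MJSQ idling and proves the upper bound. Section \ref{secgen} proves Theorem \ref{general}.

\section{From stationary controls to policies}\label{secimpl}

In this section we reduce both upper bounds to the construction of stationary controls. The argument is of periodic review type, in the spirit of \cite{Har}. The size $n$ is fixed.

\begin{lemma}\label{impl}
Every stationary control satisfies $\cu\le\E S(0)$.
\end{lemma}

\begin{proof}
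Fix $\vartheta\in(0,1)$. The process $\xi^\vartheta(t)=\xi(t)+\vartheta\nu t$ has the law of $(1-\vartheta)^{-1}\xi((1-\vartheta)^2t)$. After rescaling, we may therefore assume that $(R,R')$ is a stationary control for $\xi^\vartheta$, at the price of dividing its mean by $1-\vartheta$.

Let $z_{ij}=R_iR'_j/S$, with $z=0$ when $S=0$. This is a continuous nonnegative matrix with row sums $R$ and column sums $R'$. Put $\Theta(t)=\xi^\vartheta(t)-z(t)+z(0)$, so that
\begin{equation}\label{net}
\xi(t)-\Theta(t)=z(t)-z(0)-\vartheta\nu t .
\end{equation}
By (ii), the increments of $\Theta$ lie in the closed convex cone $\mathcal K$ of matrices with nonpositive row and column sums.

\emph{Approximation.} Fix $\tau>0$. By (ii) and (iii), $\sup_{[0,\tau]}S\in L^2$, so the supremum norm of $\Theta$ on $[0,\tau]$ is in $L^2$. Interpolate $\Theta$ linearly on a grid of mesh $\delta$ and delay the result by $\delta$. As $\delta\to0$ this converges to $\Theta$ in $L^2$ for the supremum norm.

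The slope on $[k\delta,(k+1)\delta)$ is $\mathcal K$-valued and $\cF_{k\delta}$-measurable. By (iv), it can be approximated in $L^2$ by a bounded continuous function $F_k$ of finitely many $\cF_0$-measurable variables and finitely many values of $\xi$ on $[0,k\delta]$. Composing with the projection onto $\mathcal K$ makes $F_k$ $\mathcal K$-valued. Thus $\tilde\Theta(t)=\int_0^tF_{\lfloor s/\delta\rfloor}\,ds$ can be made as close to $\Theta$ as we wish.

\emph{The policy.} Divide time into frames of $\lfloor\tau/\ep^2\rfloor$ slots, and count slots from the start of the current frame. In each frame, sample the $\cF_0$-measurable variables afresh. Evaluate the $F_k$ with $\xi$ replaced by $\ep\sum_{l<\lfloor t/\ep^2\rfloor}(a(l)-\nu)$. The planned service in slot $l$ is the matrix $\nu+\ep F_{\lfloor\ep^2l/\delta\rfloor}$. For small $\ep$ it is nonnegative and doubly substochastic, so it is a convex combination of matchings.

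Give each matching a credit equal to its weight in this combination. Use a matching with the largest accumulated credit, and subtract one from that credit. After each slot the credits sum to zero and are at least $-1$, so they are bounded. Hence the cumulative offered service stays within a bounded distance of the planned service.

The schedule in a frame does not depend on earlier frames. By Donsker's theorem, the scaled net input $\ep\sum_{l<\lfloor t/\ep^2\rfloor}(a(l)-s(l))$ of a frame converges in law to $\xi-\tilde\Theta$. The fourth moment of its supremum is bounded. So for any $\alpha\in(0,1)$, with $\tilde\Theta$ suitably chosen and $\ep$ small, we can couple frame $k$ with a copy $z^k$ of $z$ as follows. The scaled net input differs from the right side of \eqref{net} by at most $\varrho_k$ in every entry, with $\|\varrho_k\|_2\le\alpha$, and the coupled frames are i.i.d.

\emph{The cost.} Fix a queue $(i,j)$. Let $d=\vartheta\nu_{ij}$ and $\tau_\ep=\ep^2\lfloor\tau/\ep^2\rfloor$. Let $Q_k$ be $\ep$ times the queue length at the start of frame $k$. By the reflection formula and $z\ge0$, the scaled queue length at time $t$ of that frame is at most
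\begin{equation}\label{inframe}
z^k_{ij}(t)+2\varrho_k+(Q_k-d\,t)^+ .
\end{equation}
Put $\omega_k=z^k_{ij}(\tau_\ep)+2\varrho_k$ and $r_k=(Q_k-d\,\tau_\ep)^+$. Then
\[
Q_{k+1}\le r_k+\omega_k,\qquad r_{k+1}\le(r_k+\omega_k-d\,\tau_\ep)^+ .
\]
The $\omega_k$ are i.i.d., and their second moment is bounded independently of $\tau$. For large $\tau$, Kingman's bound \cite{Kin} gives
\[
\E r_k\le\frac{\operatorname{Var}\omega_0}{2(d\,\tau_\ep-\E\omega_0)}=O(1/\tau).
\]
The last term of \eqref{inframe} is at most $r_{k-1}+(\omega_{k-1}-d\,t)^+$. Its mean, averaged over the frame, is therefore $O(1/\tau)$. Summing over the queues gives $\cu\le\E|z(0)|+2n^2\alpha+O(1/\tau)$. Now let $\alpha\to0$, then $\tau\to\infty$, and then $\vartheta\to0$.
\end{proof}

\section{A lower bound for all policies}\label{seclow}

In this section and the next, all port variances equal $v$. We measure both work and Brownian time in units of $v/2$. Then
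\[
X_i(t)=\sqrt2B_i(t)-t,\qquad X'_j(t)=\sqrt2B'_j(t)-t,
\]
where $B_i=\sum_j\sqrt{\gamma_{ij}}B_{ij}$ and $B'_j=\sum_i\sqrt{\gamma_{ij}}B_{ij}$. In particular $\sum_iB_i=\sum_jB'_j$ and $\E W_i=1$.

We will construct a signed time average under which the excess $S-\sum_iW_i$ remains almost nonnegative, whatever the control. The same holds for $S-\sum_jW'_j$. The difference of the two excesses does not depend on the control, and its fluctuations give the lower bound. We begin with the kernel in \eqref{Xi}. Write $k(x,t)=1-p(x,t)$ for $t>0$, and set $k=p=0$ for $t\le0$.

\begin{lemma}\label{kernel}
We have $p(0,t)\ge1$ for $t>0$, and $p(0,t)\to1$ as $t\to\infty$. Moreover,
\[
\E k(W(0),t)=0,\qquad 2\int_0^\infty\E k(W(0),t)^2\,dt=1 .
\]
Consequently $\kappa(1)=1$ and $0\le\kappa(\rho)\le\rho^2$.
\end{lemma}

\begin{proof}
The first claims follow from $p(0,t)=\E(t+\sqrt2B(t))^+/t$. The integrand in the definition of $p$ is the density at $t$ of the time $\tau_y$ at which $y+\sqrt2B(t)-t$ first hits zero. We have $\E e^{-s\tau_y}=e^{-\psi y}$, where $\psi>0$ solves $\psi^2+\psi=s$. Hence $p(x,\cdot)$ has Laplace transform $e^{-\psi x}/\psi$. This is the resolvent density of $W$ from $x$ to $0$, so $p(x,t)$ is the transition density from $x$ to $0$.

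The process $W$ is reversible with respect to $e^{-x}dx$. Therefore $\E p(W(0),t)=1$ and $\E p(W(0),t)^2=p(0,2t)$. It follows that
\[
2\int_0^\infty\E k(W(0),t)^2dt=\int_0^\infty(p(0,t)-1)\,dt=\lim_{s\to0}\Big(\frac1\psi-\frac1s\Big)=\lim_{s\to0}\frac1{1+\psi}=1 .
\]
Thus $\Xi$ has mean zero and variance one. Its integrand is centered, so $\Xi$ is orthogonal to the first Wiener chaos. Mehler's formula gives $\kappa(\rho)=\sum_{m\ge2}\kappa_m\rho^m$ with $\kappa_m\ge0$ and $\sum\kappa_m=1$.
\end{proof}

Fix $h\in(0,1)$ and put $T=1/h$. Let $\chi$ be a smooth probability density with compact support in $(0,h)$. Define
\[
\phi(x,t)=\E\chi(t-\tau_x),\qquad f(x,t)=\int_0^x(x-y)\phi(y,t)\,dy .
\]
Then $\phi\ge0$, $\phi_t=\phi_{xx}-\phi_x$, $\phi(0,t)=\chi(t)$ and $\phi(x,0)=0$. For $t\le T$, the functions $\phi,\phi_t,\phi_{tt}$ are bounded by $C_h\mathbb P(\tau_x\le T)$. The equation for $\phi$ gives $\phi_x(x,t)=-\int_x^\infty e^{x-y}\phi_t(y,t)\,dy$. Hence, on $\R_+\times[0,T]$,
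\begin{equation}\label{fb}
0\le f_x,f_{xx}\le C_h,\qquad |f_{xxx}|\le C_h,\qquad |f_{tt}|\le C_hx,\qquad |f_x-\chi(t)x|\le C_hx^2 .
\end{equation}
The second $x$-derivative of $f_t-f_{xx}+f_x$ vanishes. Computing its value and slope at $x=0$, we find
\begin{equation}\label{affine}
f_t-f_{xx}+f_x=\beta(t)x-\chi(t),\qquad\text{where }\beta(t)=\chi(t)-\phi_x(0,t).
\end{equation}
Integrating the equation for $\phi$ over $\R_+\times[0,T]$ gives
\[
\lambda:=\int_0^T\beta(t)\,dt=\int_0^\infty\phi(x,T)\,dx=(\chi*p(0,\cdot))(T).
\]
By Lemma \ref{kernel}, $\lambda\ge1$ and $\lambda\to1$ as $h\to0$. For a path $y$, write $\langle\beta,y\rangle=\int_0^T\beta(t)y(-t)\,dt$. Finally, set
\[
D=\Big\langle\beta,\ \sum_iW_i-\sum_jW'_j\Big\rangle .
\]

\begin{lemma}\label{identity}
For a stationary control, let $\cE=\E S(0)-n$ and
\[
A=\sum_i\Big[f(R_i(-T),T)-f(W_i(-T),T)+\int_{-T}^0f_x(R_i(s),-s)\,dU_i(s)\Big].
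\]
Define $A'$ in the same way from the columns. Then $A,A'\ge0$, $\E A=\E A'=\lambda\cE$, and
\[
\Big|\lambda\cE-\tfrac12\E|D|-\E(A\wedge A')\Big|\le C_h\sqrt{\cE}.
\]
\end{lemma}

\begin{proof}
Nonnegativity follows from $f_x\ge0$ and $R_i\ge W_i$. Apply It\^o's formula to $f(R_i(s),-s)$ on $[-T,0]$. By \eqref{affine} and $f(\cdot,0)=0$,
\begin{equation}\label{ito}
\langle\beta,R_i\rangle-1=f(R_i(-T),T)+\int_{-T}^0f_x(R_i(s),-s)\,\big[dU_i(s)+\sqrt2\,dB_i(s)\big].
\end{equation}
The same formula holds for $W_i$. There the idleness term vanishes, because $f_x(0,t)=0$. Subtracting and summing over $i$ gives
\[
\Big\langle\beta,S-\sum_iW_i\Big\rangle=A+M,\qquad M=\sqrt2\sum_i\int_{-T}^0\big[f_x(R_i,-s)-f_x(W_i,-s)\big]dB_i .
\]
Hence $\E A=\lambda\cE$. The function $f_x$ is bounded and Lipschitz in $x$, and the $B_i$ are independent. So
\[
\E M^2\le C_h\sum_i\E(R_i-W_i)=C_h\cE .
\]
The corresponding identity for the columns yields $A-A'=-D-M+M'$. The result now follows from $A+A'=|A-A'|+2(A\wedge A')$.
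\end{proof}

\begin{lemma}\label{clt}
We have
\[
\lim_{h\to0}\ \limsup_{n\to\infty}\ \sup_\gamma\ n^{-1/2}\Big|\tfrac12\E|D|-\sqrt{n_\gamma/\pi}\Big|=0 .
\]
\end{lemma}

\begin{proof}
Let $k_h(x,t)=(\chi*k(x,\cdot))(t)\,\mathbf 1_{\{t\le T\}}$, and define $\Xi_h$ as in \eqref{Xi} with $k_h$ in place of $k$. As $h\to0$, $k_h\to k$ in $L^2(e^{-x}dx\,dt)$, so $\|\Xi_h-\Xi\|_2\to0$. Put
\[
N_h=\sum_i\Xi_h(B_i)-\sum_j\Xi_h(B'_j).
\]
The same sum formed with $\Xi$ has variance $2n_\gamma$. By independence within the rows and within the columns,
\begin{equation}\label{sd}
\big|\,\|N_h\|_2-\sqrt{2n_\gamma}\,\big|\le2\sqrt n\,\|\Xi_h-\Xi\|_2 .
\end{equation}

For $t\le T$, the difference $f_x-k_h$ depends only on $t$. Since $\sum B_i=\sum B'_j$, its contributions to the rows and to the columns cancel. Thus \eqref{ito}, applied to all the $W_i$ and $W'_j$, gives
\begin{equation}\label{DN}
\|D-N_h\|_2\le2\sqrt n\,\|f(W(0),T)\|_2 .
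\end{equation}
Here $f(x,T)\le\lambda x$, and $f(x,T)\to0$ for each $x$ as $h\to0$. So the last norm tends to zero.

It remains to show that $N_h$ is nearly Gaussian for fixed $h$. It is the terminal value of a continuous martingale with quadratic variation
\[
Q=2\int_{-T}^0\sum_{i,j}\gamma_{ij}\big[k_h(W_i(s),-s)-k_h(W'_j(s),-s)\big]^2ds .
\]
The function $k_h$ is bounded and Lipschitz in $x$, and $\gamma$ is doubly stochastic. So the partial derivatives of the integrand with respect to the $2n$ workloads are bounded by $C_h$. The Malliavin derivatives of $W_1(s),\dots,W_n(s)$ are mutually orthogonal. The squared norm of each is twice the time since that workload was last zero, which has a finite mean. The same holds for the columns. By the Gaussian Poincar\'e inequality, the integrand has variance at most $C_hn$. Hence $\E|Q-\E Q|\le C_h\sqrt n$.

By the Dambis--Dubins--Schwarz theorem, $N_h=\mathcal B(Q)$ for a Brownian motion $\mathcal B$ for which $Q$ is a stopping time. Since $\E(\mathcal B(Q)-\mathcal B(\E Q))^2=\E|Q-\E Q|$, we get
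\[
\big|\,\E|N_h|-\sqrt{2/\pi}\,\|N_h\|_2\big|\le C_hn^{1/4}.
\]
Together with \eqref{sd} and \eqref{DN}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
A sequence of policies need not have a continuous limit, so we repeat the computation of Lemma \ref{identity} in the switch. Assume $\cl<\infty$, and let $\cE_0=2\cl/v-n\ge0$. Fix $n$ and $h$. Take a sequence $\ep\to0$ and policies whose costs, multiplied by $\ep$, tend to $\cl$.

In our units a packet has size $\ell=2\ep/v$ and a slot has length $\Delta=2\ep^2/v$. Let
\[
r_i=\ell\sum_jq_{ij},\qquad \hat w_i=\ell w_i,\qquad \zeta_i(l)=\ell\Big(\sum_ja_{ij}(l)-1\Big).
\]
Then $\E\zeta_i=-\Delta$, $\E\zeta_i^2=2\Delta+o(\Delta)$ and $\E\zeta_i^4=O(\Delta^2)$. Also $r_i(l+1)\ge(r_i(l)+\zeta_i(l))^+$, with equality for $\hat w_i$. By \eqref{fb} and \eqref{affine}, for $x\in\ell\mathbb Z_+$ and $0\le t\le T-\Delta$,
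\begin{align}\label{taylor}
f((x+\zeta_i)^+,t)-f(x,t+\Delta)&=(\chi(t)-\beta(t)x)\Delta+f_x(x,t)(\zeta_i+\Delta)\\
&\quad+\tfrac12f_{xx}(x,t)(\zeta_i^2-2\Delta)+O\big(|\zeta_i|^3+\Delta^2x+\ell^2\mathbf 1_{\{x+\zeta_i<0\}}\big).\notag
\end{align}

Let $N=\lfloor T/\Delta\rfloor$. Write $\bar\E$ for expectation averaged over a terminal slot $l\in\{N,\dots,N'\}$, in the limit $N'\to\infty$ along a subsequence on which the averages below converge. The sequence $\E|q(l)|$ has bounded increments and bounded Ces\`aro means, so it is $o(l)$. The averaged mean workloads are therefore invariant under shifts of $l$. The number $\cE^\ep=\bar\E\sum_i(r_i-\hat w_i)(l)$ satisfies $\cE^\ep\le\cE_0+o(1)$, and so does its column analogue.

Sum \eqref{taylor} over $t=u\Delta$, $0\le u<N$, using the arrivals of slot $l-u-1$. Do this first with $x=r_i(l-u-1)$ and then with $x=\hat w_i(l-u-1)$, and subtract. Since $f$ is nondecreasing in $x$ and $r_i\ge\hat w_i$, we obtain
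\[
P:=\Delta\sum_{u<N}\beta(u\Delta)\sum_i(r_i-\hat w_i)(l-u-1)\ \ge\ M^\ep+\mathrm{Err}.
\]
Here $M^\ep$ collects the terms containing $f_x$. It is a martingale sum, and as before $\bar\E(M^\ep)^2\le C_h\cE^\ep$.

The term $\mathrm{Err}$ collects the second line of \eqref{taylor}, and $\bar\E|\mathrm{Err}|\to0$. Indeed, the terms containing $f_{xx}$ form a martingale of variance $O(\Delta)$ plus a bias $o(1)$. The first two remainders contribute $O(\ep)$. The indicator can be nonzero only when the positive part in the recursion for $w_i$ is active, so it contributes $O(\ell^2N\ep)=O(\ep)$.

Thus $\bar\E P^-\le C_h\sqrt{\cE_0}+o(1)$, and the same holds for $P'$. Now use
\[
P\ge(P-P')^+-P^--(P')^- .
\]
We have $\bar\E P\le\lambda\cE_0+o(1)$. The difference $P-P'$ involves only $w$ and $w'$, and it converges in law to $-D$. Since $\E D=0$, Fatou's lemma gives
\[
\lambda\cE_0+C_h\sqrt{\cE_0}\ge\tfrac12\E|D| .
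\]
If $\cE_0\ge\sqrt n$, the claimed bound already holds. Otherwise $C_h\sqrt{\cE_0}\le C_hn^{1/4}$. Letting $n\to\infty$ and then $h\to0$, Lemma \ref{clt} gives $\cE_0\ge\sqrt{n_\gamma/\pi}-o(\sqrt n)$, uniformly.
\end{proof}

\section{Marginal join-the-shortest-queue idling}\label{secup}

In this section we prove the upper bound in Theorem \ref{main}. By Lemma \ref{identity}, we need a control for which $A\wedge A'$ is small. We will see that under MJSQ idling, $A$ is close to $n$ times the shortest row. It then suffices to keep the shortest of all $2n$ ports near zero.

Fix $K\ge1$, and for $n\ge16K^2$ put
\[
\eta=Kn^{-1/2},\qquad \theta=K^{-1/9}n^{-1/2},\qquad b_\pm=n(1-\theta\pm\eta)\in[n/2,2n].
\]
On the hyperplane $\sum Y_i=\sum Y'_j$, consider the system
\begin{equation}\label{sde}
\begin{aligned}
dY_i&=dX_i+\theta\,dt+b(t)\mathbf 1_{\{i=\arg\min Y(t)\}}dt,\\
dY'_j&=dX'_j+\theta\,dt+b(t)\mathbf 1_{\{j=\arg\min Y'(t)\}}dt,
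\end{aligned}
\end{equation}
with ties broken by index. Here $m(t)$ denotes the smallest of the $2n$ coordinates, and $b(t)=b_+$ if $m(t)\le0$, while $b(t)=b_-$ if $m(t)>0$. The coordinates may become slightly negative. The spare idleness $\theta$ will be used to correct this.

The drift is bounded and the noise is nondegenerate on the hyperplane. So \eqref{sde} has a unique strong solution \cite{Ver}, which is a Feller process. Let
\[
\Sigma=\sum_iY_i,\qquad G=\sum_i(Y_i-\min Y),\qquad H=\tfrac12\sum_i(Y_i-\Sigma/n)^2 .
\]
Then $\Sigma=nm+G\vee G'$, and the generator $\mathcal L$ satisfies
\begin{equation}\label{gen}
\mathcal L\Sigma=b-n(1-\theta),\qquad \mathcal LH=n-1-\frac{bG}n,\qquad \mathcal L\Sigma^2\le2n-2n^2\eta|m|+2n\eta(G\vee G').
\end{equation}
The positive definite quadratic form $\Phi=\Sigma^2+8n\eta(H+H')$ therefore satisfies $\mathcal L\Phi^r\le C_{n,K,r}-c_{n,K,r}\Phi^{r-1/2}$ for every integer $r\ge1$. So there is an invariant law, and it has moments of all orders. From now on $(Y,Y')$ is a two-sided stationary solution.

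We will compare each side of the switch with two Atlas models. We use the following known results.

\begin{proposition}\label{known}
{\rm(a) (\cite{KeW,Ram})} Consider the Skorokhod problem in the orthant with reflection matrix $I-\mathsf Q$, where $\mathsf Q$ is nonnegative, has zero diagonal and has spectral radius less than one. Let $(z,l)$ and $(\tilde z,\tilde l)$ be the reflected paths and regulators for continuous inputs $x$ and $\tilde x$. If $x(0)=\tilde x(0)$ and $\tilde x-x$ is nondecreasing, then $z\le\tilde z$ and $l-\tilde l$ is nondecreasing.

{\rm(b) (\cite{PP})} Consider $n$ particles driven by independent Brownian motions of variance $2$, with a common drift and an extra constant drift $b>0$ for the lowest particle. The centered configuration is a reversible diffusion. From any initial law, the gaps between ranked particles converge in total variation to independent exponential variables with rates $b(n-i)/n$, $1\le i<n$.
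\end{proposition}

Let $y_k$ be the average of the $k$ smallest coordinates of $Y$. In particular $y_1=\min Y$.

\begin{lemma}\label{atlas}
For $0\le t\le1$,
\begin{equation}\label{three}
\|G(0)-n\|_2\le CK\sqrt n,\qquad \|y_1(t)-y_1(0)\|_1\le\frac{CKt^{1/4}}{\sqrt n},\qquad \Big\|\sup_{[0,1]}|m|\Big\|_2\le C\theta .
\end{equation}
The first two bounds also hold for the columns.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison.} By Girsanov's theorem there are no triple collisions. So the ranked coordinates $Y_{(1)}\le\dots\le Y_{(n)}$ satisfy the standard equations \cite{BFK}
\[
dY_{(k)}=\sqrt2\,d\hat B_k-(1-\theta)\,dt+b(t)\mathbf 1_{\{k=1\}}dt+\tfrac12(dL_{k-1}-dL_k).
\]
The $\hat B_k$ are independent Brownian motions, $L_0=L_n=0$, and $L_k$ is the regulator of the gap $Z_k=Y_{(k+1)}-Y_{(k)}$. The gaps solve a Skorokhod problem of the type in Proposition \ref{known}(a), with $\mathsf Q_{k,k\pm1}=1/2$. The rate $b$ enters only through the term $-\int b$ in the input of the first gap.

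Run the same equations, with the same $\hat B$ and the same starting point, but with the constant rate $b_+$ or $b_-$. Mark these two Atlas models by superscripts $\pm$. Proposition \ref{known}(a) gives $Z^+\le Z\le Z^-$ and $dL^-\le dL\le dL^+$. Summing the first $k$ equations, we get for $s<t$
\begin{equation}\label{sandwich}
y_k^+(t)-y_k^+(s)-\frac1k\int_s^t(b_+-b)\ \le\ y_k(t)-y_k(s)\ \le\ y_k^-(t)-y_k^-(s)+\frac1k\int_s^t(b-b_-).
\end{equation}
Do the same for the columns. Send the starting time to $-\infty$, and take a joint weak limit of $(Y,Y')$ and the gaps and increments of the four Atlas models. By Proposition \ref{known}(b), we may thus assume that their gap processes are stationary and that the comparisons hold at all times.

\emph{Step 2: bounds at a fixed time.} Let $g_k=y_k-y_1=\sum_{i<k}(1-i/k)Z_i$. By the product form,
\[
g_k^\pm\ \overset{d}=\ \frac1{b_\pm}\sum_{i<k}\frac{1-i/k}{1-i/n}\,E_i,
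\]
where the $E_i$ are independent standard exponentials. The coefficients of the $E_i$ in the sum lie in $[0,1]$. Hence
\begin{equation}\label{static}
g_k^+\le g_k\le g_k^-,\qquad \|g_k^\pm-\E g_k^\pm\|_8\le\frac{C\sqrt{k-1}}n,\qquad \E g_k^--\E g_k^+\le\frac{C\eta(k-1)}n .
\end{equation}
Since $G=ng_n$ and $\E g_n^\pm=(n-1)/b_\pm$, the first bound in \eqref{three} follows.

\emph{Step 3: increments.} The difference $y_k^\pm-y_n^\pm$ is a $k^{-1/2}$-Lipschitz function of the centered configuration of a stationary Atlas model. By reversibility, an increment of a smooth function of this configuration is half the difference of a forward and a backward It\^o integral \cite{LZ}. The Burkholder--Davis--Gundy inequality and smooth approximation then bound the $L^8$ norm of an increment of $y_k^\pm-y_n^\pm$ over time $t$ by $C\sqrt{t/k}$. The center $y_n^\pm$ is a Brownian motion with variance $2/n$ and drift $\pm\eta$. So $\tilde y_k^\pm(t)=y_k^\pm(t)\mp\eta t$ satisfies
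\begin{equation}\label{dyn}
\|\tilde y_k^\pm(t)-\tilde y_k^\pm(0)\|_8\le C\sqrt{t/k}.
\end{equation}
Choose $k=n\wedge\lceil n\sqrt t\,\rceil$ and write $y_1=y_k-g_k$. For $0<t\le1$, \eqref{sandwich}--\eqref{dyn} give
\[
\|y_1(t)-y_1(0)\|_1\le C\Big(\sqrt{\frac tk}+\frac{n\eta t}k+\frac{\sqrt{k-1}}n+\frac{\eta(k-1)}n\Big)\le\frac{CKt^{1/4}}{\sqrt n}.
\]
This is the second bound. For the Atlas models, the same choice of $k$ gives a bound free of $K$:
\begin{equation}\label{holder}
\sqrt n\,\|\tilde y_1^\pm(t)-\tilde y_1^\pm(0)\|_8\le C(t^{1/4}+t^{1/2}),\qquad t>0 .
\end{equation}

\emph{Step 4: the shortest port.} Let $\mathsf H$ be the maximum, over the four Atlas models, of
\[
\sup_{0\le t\le1}\ \sup_{s<t}\ \frac{\sqrt n\,|\tilde y_1^\pm(t)-\tilde y_1^\pm(s)|}{(t-s)^{1/10}+(t-s)^{3/4}} .
\]
Then $\|\mathsf H\|_8\le C$. For $s\ge-1$ this follows from \eqref{holder} and Kolmogorov's continuity estimate. The range $s\in[-l-1,-l]$, $l\ge1$, contributes at most $C(l^{1/2}/l^{3/4})^8=Cl^{-2}$ to the eighth moment.

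On an interval where $m$ has no zero, $\Sigma$ has a constant nonzero drift. Since $\Sigma$ is stationary, $m$ almost surely has zeros arbitrarily far in the past. Fix $t\in[0,1]$, and let $s$ be the last zero of $m$ before $t$.

If $m(t)>0$, then $b=b_-$ on $(s,t]$. One side of the switch, say the rows, has $y_1(s)=0$. By \eqref{sandwich} with $k=1$,
\[
m(t)\le y_1(t)-y_1(s)\le\tilde y_1^-(t)-\tilde y_1^-(s)-\eta(t-s).
\]
If $m(t)<0$, then $b=b_+$ on $[s,t]$. One side, say the rows, has $y_1(t)=m(t)$. Since $y_1(s)\ge0$,
\[
m(t)\ge y_1(t)-y_1(s)\ge\tilde y_1^+(t)-\tilde y_1^+(s)+\eta(t-s).
\]
Therefore
\[
\sqrt n\sup_{[0,1]}|m|\le\sup_{u\ge0}\big[\mathsf H(u^{1/10}+u^{3/4})-Ku\big]\le C\big(\mathsf H^{10/9}K^{-1/9}+\mathsf H^4K^{-3}\big).
\]
This proves the third bound.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Define
\[
\zeta(t)=\sup_{s\le t}\big[|m(s)|-\theta(t-s)\big],\qquad R_i=Y_i+\zeta,\qquad R'_j=Y'_j+\zeta .
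\]
With $m^*=\sup_{[0,1]}|m|$, stationarity and Lemma \ref{atlas} give
\[
\E\zeta\le\sum_{l\ge0}\E(m^*-\theta l)^+\le\E m^*+\frac{\E(m^*)^2}{2\theta}\le C\theta .
\]
Similarly $\E\zeta^2<\infty$, because $m^*$ has all moments. The process $\zeta$ is continuous, $\zeta\ge|m|$, and $\zeta(t)+\theta t$ is nondecreasing. So $(R,R')$ is a stationary control, with
\[
dU_i\ge b\,\mathbf 1_{\{i=\arg\min Y\}}dt,\qquad \min R\ge y_1^+ .
\]

We first relate its excess $\cE$ to the shortest row. By stationarity and \eqref{gen}, $\E b=n(1-\theta)$ and $\E[bG]=n(n-1)$. Since $|b-\E b|=n\eta$,
\[
n(1-\theta)\E G=n(n-1)-\E[(b-\E b)(G-n)]\le n^2+CK^2n .
\]
Also $y_1=m+(G'-G)^+/n$, so $\|y_1\|_2\le CK/\sqrt n$ by Lemma \ref{atlas}. As $S=G+ny_1+n\zeta$, we obtain
\begin{equation}\label{excess}
\cE\le n\E y_1^++Cn\theta+CK^2\le CK\sqrt n .
\end{equation}

Next, $f_x$ is nonnegative and nondecreasing in $x$, so
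\[
A\ge A_0:=\int_0^Tb(-t)\,f_x(y_1(-t)^+,t)\,dt .
\]
We have $|b-n|\le2K\sqrt n$. The last bound in \eqref{fb} and the second bound in \eqref{three} therefore give
\[
\|A_0-ny_1(0)^+\|_1\le\varrho:=C_hK^2+CKh^{1/4}\sqrt n .
\]
The remainder $A-A_0$ is nonnegative, and $\E A=\lambda\cE$. Hence \eqref{excess} yields
\[
\|A-ny_1(0)^+\|_1\le\lambda\cE-n\E y_1^++2\varrho\le(\lambda-1)\cE+Cn\theta+C\varrho .
\]
The same holds for $A'$. Since $y_1^+\wedge(y'_1)^+=m^+$ has mean at most $C\theta$,
\[
\E(A\wedge A')\le C\sqrt n\,\big[K^{-1/9}+K(\lambda-1)+Kh^{1/4}\big]+C_hK^2 .
\]
By Lemma \ref{identity}, \eqref{excess} and $\lambda\ge1$,
\[
\cE\le\tfrac12\E|D|+C\sqrt n\,\big[K^{-1/9}+K(\lambda-1)+Kh^{1/4}\big]+C_{h,K}\,n^{1/4}.
\]
Lemma \ref{impl} gives $\cu\le\frac v2(n+\cE)$ in the original units. None of the constants depends on $\nu$ or $\gamma$. Let $n\to\infty$, then $h\to0$, and then $K\to\infty$. Lemma \ref{clt} completes the proof.
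\end{proof}

\section{Unequal port variances}\label{secgen}

In this section we prove Theorem \ref{general}, working in the original units. The comparison of ranked gaps is no longer available. For the leading term it is enough to let each port idle gradually as it approaches zero. The total idling rates of the two sides then nearly agree, by the law of large numbers.

\begin{proof}[Proof of Theorem \ref{general}]
Under every policy, $|q|\ge\max\{\sum w_i,\sum w'_j\}$. Fatou's lemma gives $\cl\ge\Lambda$. Each of $\sum W_i$ and $\sum W'_j$ has mean $V/2$ and variance at most $v_*V/4$. The bounds on $\Lambda$ follow from
\[
\Lambda=\frac V2+\frac12\E\Big|\sum_iW_i(0)-\sum_jW'_j(0)\Big| .
\]

For the upper bound, let $\delta=n^{-3/10}$, and take $n$ large enough that $\delta\le1/2$. For each row let
\[
dx_i=dX_i+(\delta+u_i)\,dt,\qquad u_i=\delta\,(2x_i/v_i)^{-2},
\]
and do the same for each column. These equations have unique positive strong solutions. The process $2x_i/v_i$ is reversible with respect to the density proportional to $\exp(-\delta/y-(1-\delta)y)$ on $(0,\infty)$. Integration against this density gives
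\begin{equation}\label{wall}
\E u_i=1-\delta,\qquad \E u_i^r\le C_r\delta^{1-r}\quad(r\ge1),\qquad \E x_i\le\frac{v_i}2\big(1+C\delta\log(1/\delta)\big).
\end{equation}
Starting from the product law and averaging over time, we obtain a jointly stationary version of $(x,x')$. In it the $x_i$ are independent of one another, as are the $x'_j$. Also $x_i\ge W_i$ and $x'_j\ge W'_j$.

Put
\[
\Gamma=\sum_i(u_i-\E u_i),\qquad d=\frac{n\delta}2,\qquad F=\Big(|\Gamma|-\frac d2\Big)^++\Big(|\Gamma'|-\frac d2\Big)^+ .
\]
The difference $\sum x_i-\sum x'_j$ has derivative $\Gamma-\Gamma'$, whose absolute value is at most $F+d$. Define
\[
Z(t)=\sup_{s\le t}\int_s^t(F-d),\qquad S=Z+\max\Big\{\sum_ix_i,\sum_jx'_j\Big\},\qquad R_i=x_i+\frac1n\Big(S-\sum_kx_k\Big),
\]
and define $R'_j$ in the same way. Since $\dot Z\ge F-d$, the derivative of $S-\sum x_k$ is at least $-2d=-n\delta$. Hence $R_i-X_i$ is nondecreasing, and likewise for the columns. So $(R,R')$ is a stationary control, provided that $\E Z^2<\infty$.

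We now bound $Z$. By \eqref{wall} and Rosenthal's inequality, $\|\Gamma\|_r\le C_r\sqrt{n/\delta}$ for $r\ge2$. Thus, for $r\ge4$,
\[
\E F^4\le C_r(n\delta)^4(n\delta^3)^{-r/2}.
\]
Since $n\delta^3=n^{1/10}$, a large value of $r$ gives $\|F\|_4\le C/n$. This is at most $d/2$ for large $n$.

A log-concave law on the line has Poincar\'e constant at most $12$ times its variance \cite{Bob}. By tensorization, each of the processes $x$ and $x'$ has spectral gap at least $c/v_*$. By interpolation, their semigroups also decay at rate $c/v_*$ on centered functions in $L^4$. Since $F$ is a function of $x$ plus a function of $x'$, the process
\[
\Psi(t)=\int_t^\infty\E[F(s)-\E F\mid\cF_t]\,ds
\]
satisfies $\|\Psi\|_4\le Cv_*/n$. Moreover, $\Psi(t)+\int_0^t(F-\E F)$ is a martingale.

Let $Z_0(t)=\sup_{0\le s\le t}\int_s^t(F-d)$. It has all moments, $|\dot Z_0|\le F+d$, and $\|Z_0(t)\|_2$ increases to $\|Z\|_2$. Integration by parts gives
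\[
\E\big[\tfrac13Z_0(t)^3+Z_0(t)^2\Psi(t)\big]=\int_0^t\E\big[-(d-\E F)Z_0^2+2Z_0\dot Z_0\Psi\big]ds .
\]
The left side is at least $-C\E|\Psi|^3$. The integrand on the right is at most $-\frac d2\|Z_0\|_2^2+4d\|\Psi\|_4\|Z_0\|_2$. Dividing by $t$ and letting $t\to\infty$ shows that $\|Z\|_2\le8\|\Psi\|_4\le Cv_*/n$.

Finally, by Lemma \ref{impl} and \eqref{wall},
\[
\cu\le\E S\le\Lambda+\sum_i\E(x_i-W_i)+\sum_j\E(x'_j-W'_j)+\E Z\le\Lambda+CV\delta\log(1/\delta)+\frac{Cv_*}n .
\]
Since $v_*\le V\le2\Lambda$, the right side is at most $(1+Cn^{-1/4})\Lambda$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AW} T. Ameen and W. Wang. Approaching optimal scaling of queue size for an input-queued switch. arXiv:2610.37521, 2026.

\bibitem{BBE} S. Banerjee, A. Budhiraja and B. Estevez. Load balancing in parallel queues and rank-based diffusions. arXiv preprint, February 2023.

\bibitem{BFK} A. D. Banner, R. Fernholz and I. Karatzas. Atlas models of equity markets. \emph{Ann. Appl. Probab.} 15 (2005), 2296--2330.

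\bibitem{Bob} S. G. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. \emph{Ann. Probab.} 27 (1999), 1903--1921.

\bibitem{DT} A. Dembo and L.-C. Tsai. Equilibrium fluctuation of the Atlas model. \emph{Ann. Probab.} 45 (2017), 4529--4560.

\bibitem{Har} J. M. Harrison. The BIGSTEP approach to flow management in stochastic processing networks. In \emph{Stochastic Networks: Theory and Applications}, Oxford University Press, 1996, 57--90.

\bibitem{JM} P. Jhunjhunwala and S. T. Maguluri. Low-complexity switch scheduling algorithms: delay optimality in heavy traffic. arXiv:2004.12271, 2020.

\bibitem{KW} W. N. Kang and R. J. Williams. Diffusion approximation for an input-queued switch operating under a maximum weight matching policy. \emph{Stoch. Syst.} 2 (2012), 277--321.

\bibitem{KeW} O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} 33 (1996), 1169--1180.

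\bibitem{Kin} J. F. C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika} 49 (1962), 315--324.

\bibitem{Lu} Y. Lu, S. T. Maguluri, M. S. Squillante, T. Suk and X. Wu. Optimal weighted-delay scheduling in $2\times2$ input-queued switches. arXiv:1704.02302.

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{MS} S. T. Maguluri and R. Srikant. Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. \emph{Stoch. Syst.} 6 (2016), 211--250.

\bibitem{PP} S. Pal and J. Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. \emph{Ann. Appl. Probab.} 18 (2008), 2179--2207.

\bibitem{Ram} S. Ramasubramanian. A subsidy-surplus model and the Skorokhod problem in an orthant. \emph{Math. Oper. Res.} 25 (2000), 509--538.

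\bibitem{STZ} D. Shah, J. N. Tsitsiklis and Y. Zhong. Optimal scaling of average queue sizes in an input-queued switch: an open problem. \emph{Queueing Syst.} 68 (2011), 375--384.

\bibitem{SWZ} D. Shah, N. S. Walton and Y. Zhong. Optimal queue-size scaling in switched networks. \emph{Ann. Appl. Probab.} 24 (2014), 2207--2245.

\bibitem{SW} D. Shah and D. Wischik. Switched networks with maximum weight policies: fluid approximation and multiplicative state space collapse. \emph{Ann. Appl. Probab.} 22 (2012), 70--127.

\bibitem{Ver} A. Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.} 39 (1981), 387--403.

\end{thebibliography}
\end{document}
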